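# Spatial Confounding beyond the Slope: Local Effects, Counterfactuals, and the Limits of a Single Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** For covariates that vary continuously in space, the identification theory of spatial confounding concerns one effect shared by all locations, with the confounder entering additively. We remove both restrictions. Each location $s$ in a bounded region of $\mathbb R^d$ has its own unknown dose–response curve $F(s,\cdot)$. The covariate is an unknown transformation $G(s,Z(s))$ of an unobserved exogenous Gaussian field of smoothness $\nu_X$. Unmeasured confounders act through $F$ and $G$, which have an arbitrary joint law and smoothness $\nu_F$ and $\nu_G>\nu_X$ in location. We prove that the whole map of local marginal effects, and the map of every higher derivative of the local curves, can be estimated consistently from noisy point samples of one realization if and only if
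$$\nu_X\le\nu_F+d/2\qquad\text{and}\qquad 2\nu_X<\nu_F+\nu_G .$$
Outside this region not even a constant slope is estimable. Inside it one procedure works, with no knowledge of any spectrum or smoothness index. If the curves are analytic, the effect of every change of exposure is identified at almost every location, although each location is seen at one exposure only. The boundary case conjectured by Datta and Stein is a special case. For a mapped covariate with an additive exogenous part, we also obtain minimax rates and uniformly valid confidence intervals for the average effect.

**Keywords:** spatial confounding; nonparametric identification; heterogeneous effects; positivity; infill asymptotics; minimax rates.

## 1 Introduction

The effect of air pollution on health, or of rainfall on crop yield, differs from place to place. The unmeasured features that make it differ are often the same ones that confound it. The natural object of study is therefore a family of curves: $F(s,x)$ is the mean response that location $s$ would show at exposure $x$. The data reveal one point of each curve, $F(s,X(s))$, and they reveal it with noise.

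Two lines of work address what can be learned. The causal framework of Gilbert et al. (2021) allows general curves, but it requires positivity, so the exposure must have variation that is not a function of location. The infill theory of Datta and Stein (2025) and Huang (2026) allows a purely spatial exposure, and shows that it may be up to $d/2$ orders smoother than the confounder. That theory assumes a common effect and an additive confounder.

**What is at stake.** Many environmental exposures are continuous surfaces, and few have the same effect everywhere, so neither theory applies to them. It is natural to suspect that the infill results owe their strength to the common effect, which lets the whole region contribute to one unknown. Three questions arise.

(i) *Identification.* Can a purely spatial exposure identify causal effects when no functional form is imposed?

(ii) *Localization.* If so, does it identify only averages, or the effect at each place?

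(iii) *Precision.* How well can an effect be estimated from $n$ noisy measurements?

**Contributions.**

1. **A nonparametric frontier** (Theorem 1). We find the exact range of smoothness indices on which all the maps $s\mapsto\partial_x^kF(s,X(s))$ are consistently estimable. It coincides with the range on which a single constant slope is estimable. The confounders may be non-Gaussian, non-stationary, discontinuous or deterministic, and they may interact with the exposure.
2. **Local counterfactuals** (Corollary 1). Analytic curves are identified in full, up to their levels, at almost every location. For curves that are only infinitely differentiable this fails.
3. **The Euclidean boundary** (Corollary 2). For stationary Gaussian fields the slope is consistently estimable at the critical gap $d/2$, in every dimension.
4. **Minimax rates and inference** (Theorem 2). With a mapped covariate that is additive in $Z$, and a response measured with noise, the optimal rate for the average effect is $n^{-\rho/(2\rho+2\nu_X)}$, where $\rho$ is the margin to the frontier. This holds for heterogeneous effects when $\nu_F\le\nu_X$, and for a constant slope for all $\nu_F$.

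**The argument in brief.** Regress the fine-scale detail of the response on that of the covariate within a small window, and average the slopes over many scales. We show that this operation differentiates the response with respect to the covariate: it turns $F(s,X(s))$ into $\partial_xF(s,X(s))$. The output has the same form as the input, with the same smoothness in location. The operation can therefore be repeated, and the frontier does not move.

## 2 The literature: identification, local regression and rough signals

### 2.1 Identification theory

Paciorek (2010) related the bias of spatial regression to the relative scales of covariate and confounder. Guan et al. (2023) formalized the assumption that confounding disappears at high frequency. Gilbert et al. (2025) proved consistency of generalized least squares when the exposure has a non-spatial component.

For purely spatial covariates, the threshold $d/2$ appears in Yu (2022) without confounding and in Datta and Stein (2025) with it. The latter settle the boundary for $d=1$ and integer smoothness, and conjecture the remaining cases. Bolin and Wallin (2026) and Engh (2026) study generalized least squares for constant coefficients. Engh also obtains confidence intervals under conditionally Gaussian errors and an asymptotically correct working covariance.

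Huang (2026) gives an operator version of the frontier, with minimax rates when eigen-coefficients are observed without error. His nonlinear result treats one curve common to all locations, under confounding that lies in the Cameron–Martin space of the residual. It gives singularity of the laws for different curves, and consistency for parametric curves. He lists as open the Euclidean boundary, nonlinear confounding that merely vanishes at high frequency, and deterministic confounders.

### 2.2 Local regression and rough signals

Fine-scale variation is used as an instrument by Druckenmiller and Hsiang (2018) and Woodward et al. (2024). For semimartingales in time, local regression of increments recovers a varying coefficient (Mykland and Zhang, 2006; Aït-Sahalia et al., 2020). The chain rule of Gozzi and Russo (2006) shows that this coefficient is $\partial_xF$ even when $F$ is irregular in time. In rough path theory the corresponding object is the derivative of Gubinelli (2004), which is unique when the remainder is smoother than a sufficiently rough driving signal (Hairer and Pillai, 2013; Friz and Shekhar, 2013).

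Our proof borrows three ideas. Linearizing a nonlinear function about the low frequencies of its argument is due to Bony (1981). Gaining regularity from conditional centring is in the spirit of Lê (2020). Conditions on the sum of two nuisance smoothness indices are familiar from Robins et al. (2008).

### 2.3 Where this paper stands

To our knowledge, the positive half of Theorem 1, the identification of local curves and the rates of Theorem 2 are new. They need no semimartingale structure, and they allow the dependence on location to be rougher than the covariate. Impossibility beyond the gap $d/2$ is known from the work above, and we reprove it for completeness. Unlike Huang (2026), we treat only Euclidean domains and power-law spectra.

## 3 Framework

### 3.1 Smoothness in location

Let $D\subset\mathbb R^d$ be bounded and open, with unit volume. Fields are defined on $\mathbb R^d$ and observed in $D$. Write $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$, and let $\|u\|_{>R}$ be the $L^2$ norm of the part of $u$ with frequencies $|\omega|>R$. For $\sigma>0$, let $B^\sigma$ be the space with norm
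$$\|u\|_{B^\sigma}=\sup|u|+\|u\|_2+\sup_{R\ge1}R^\sigma\|u\|_{>R}.$$
These are the bounded functions in the Besov space $B^\sigma_{2,\infty}$. Matérn fields of smoothness $\sigma$ have paths locally in $B^\sigma$ (Lemma A.2). Indicators of polygons lie in $B^{1/2}$.

**Definition 1.** The class $\mathcal C^\sigma$ consists of the Borel functions $\Phi:\mathbb R^d\times\mathbb R\to\mathbb R$ that are infinitely differentiable in the second argument and satisfy
$$\sup_{|x|\le L}\|\chi\,\partial_x^k\Phi(\cdot,x)\|_{B^\sigma}<\infty\quad\text{for all }k\ge0,\ L>0,\ \chi\in C_c^\infty(\mathbb R^d).$$

The leading example is $\Phi(s,x)=\Phi_0(U_1(s),\dots,U_q(s),x)$, with $\Phi_0$ smooth and confounders $U_i$ locally in $B^\sigma$ (Lemma A.1).

### 3.2 The structural model

Fix $\nu_X,\nu_F>0$ and $\nu_G>\nu_X$. The covariate and the mean response are
$$X(s)=G(s,Z(s)),\qquad Y(s)=F(s,X(s))+A(s).\tag{1}$$
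None of $Z,F,G,A$ is observed. All are jointly measurable, and we assume the following.

* **(M1)** $Z$ is a centred stationary Gaussian field with continuous paths and an unknown spectral density $f(\omega)\asymp\langle\omega\rangle^{-2\nu_X-d}$.
* **(M2)** The pair $(F,G)$ is fixed, or random with any law, and is independent of $Z$. Almost surely $F\in\mathcal C^{\nu_F}$, $G\in\mathcal C^{\nu_G}$, and $|\partial_zG|$ is bounded away from zero on compact sets.
* **(M3)** $A$ may depend on $(Z,F,G)$ in any way. Almost surely, for every $\chi\in C_c^\infty$, we have $\chi A\in B^{\nu_X}$ and $R^{\nu_X}\|\chi A\|_{>R}\to0$ as $R\to\infty$.

Confounding arises because the same features of a place shape both $F(s,\cdot)$ and $G(s,\cdot)$. The inequality $\nu_G>\nu_X$ says that the finest variation of the covariate comes from $Z$. The term $A$ accommodates spillovers and further confounding mechanisms, which may be nonlinear and non-local. It need only be negligible relative to the covariate at high frequency.

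The targets are the *local effects*
$$b_k(s)=\partial_x^kF(s,X(s)),\qquad k\ge1 .$$
Thus $b_1(s)$ is the direct effect of a marginal change of exposure at $s$.

### 3.3 Observations and identification

The sites $s_1,s_2,\dots$ are independent draws, independent of the fields, from an unknown density on $D$ that is bounded away from zero and infinity. At stage $n$ we observe
$$s_i,\qquad X_i=X(s_i)+e_i,\qquad Y_i=Y(s_i)+\varepsilon_i,\qquad i\le n.\tag{2}$$
Given the fields and the sites, the pairs $(e_i,\varepsilon_i)$ are independent and centred, with variances bounded by a finite function of the fields. This covers a nugget, classical measurement error, binary responses, and Poisson counts with bounded means.

**Definition 2.** A quantity is *identified* if it equals almost surely a measurable function of the data sequence, the same function under every law in the model. Functions of location that agree almost everywhere are regarded as equal.

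## 4 The nonparametric frontier

### 4.1 Main theorem

**Theorem 1 (Nonparametric frontier).** Assume (M1)–(M3) and (2), and consider the conditions
$$\nu_X\le\nu_F+\frac d2,\qquad 2\nu_X<\nu_F+\nu_G.\tag{3}$$

(i) **Possibility.** For each compact $M\subset D$ there are estimators $\hat b_{n,k}$, depending only on the data, $M$ and $D$, with the following properties whenever (3) holds. Almost surely $\|\hat b_{n,1}-b_1\|_{L^2(M)}\to0$, and every $b_k$ is identified on $D$. If $A$ is locally in $B^\sigma$ for some $\sigma>\nu_X$, in particular if $A=0$, then almost surely
$$\|\hat b_{n,k}-b_k\|_{L^2(M)}\to0\qquad\text{for every }k\ge1 .$$

(ii) **Impossibility.** Suppose (3) fails. Restrict the model to $F(s,x)=\beta x+U(s)$, $G(s,z)=\mu(s)+z$ and $A=0$, with $(\mu,U)$ stationary and Gaussian. Then no estimator of $\beta$ is consistent, even if $X$ and $Y$ are observed without error on all of $D$.

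*Proof idea.* At scale $h$, split $Z$ into independent coarse and fine parts and condition on the coarse part. The local covariance between the details of $X$ and $Y$ then has three main components. The first is of order $h^{2\nu_X}$ and is proportional to $b_1$. The second comes from the dependence of $F$ and $G$ on location, and is at most of order $h^{\nu_F+\nu_G}$. The third is conditionally centred, of order $h^{\nu_X+\nu_F+d/2}$, and nearly uncorrelated across scales. Comparing the three orders gives (3), and averaging over scales handles equality in the first condition. For (ii) we exhibit equivalent or equal laws with different slopes. See Appendices A.4 and A.5.

The frontier joins two known rules. If the confounders are equally smooth in both equations, so that $\nu_F=\nu_G$, it holds whenever the covariate is rougher than they are, in line with Paciorek (2010). If $\nu_G>\nu_X+d/2$, it is the half-dimension rule of Datta and Stein (2025). In between, extra smoothness in the covariate equation compensates for roughness in the response equation.

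For example, let $Z$ have exponential covariance in the plane, so that $\nu_X=1/2$, and let $\nu_G\ge1$. Then (3) holds for every $\nu_F>0$. The curves may jump across unknown boundaries and be far rougher in location than the covariate itself.

### 4.2 Differentiation by regression

Fix a non-zero even function $\psi\in C_c^\infty(\mathbb R^d)$ with values in $[0,1]$ and support in $\{1\le|\omega|\le2\}$. Let $P_j$ be the band-pass filter with transfer function $\psi(2^{-j}\omega)$.

Let $K\subset D$ be a closed cube. Choose a smooth $\chi$ supported in $K$, and $\chi_0\in C_c^\infty(D)$ equal to one on $K$. For $m\ge2$ put $J=2^m$ and divide $K$ into $m^d$ equal cubes $Q$. For $x,y\in L^2(\mathbb R^d)$ define
$$\mathcal D_m(x,y)=\sum_Q\mathbf 1_Q\cdot\frac1J\sum_{j=J+1}^{2J}\frac{\int_QP_jx\,P_jy}{\int_Q(P_jx)^2},\qquad 0/0=0.\tag{4}$$

**Proposition 1.** Assume (M1)–(M3) and (3). There is $\delta>0$ such that, almost surely, for some finite $C$ and all large $m$,
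$$\|\mathcal D_m(x,y)-\chi b_1\|_2\le C\Big(m^{-\delta}+\sup_{R\ge2^J}R^{\nu_X}\|\chi A\|_{>R}\Big).$$
The bound holds simultaneously for all $x,y$ with $\|x-\chi_0X\|_2+\|y-\chi Y\|_2\le e^{-J^2}$.

The proof is in Appendix A.4. The estimators of Theorem 1 apply (4) first to histogram estimates of $X$ and $Y$, and then repeatedly to its own output.

### 4.3 Counterfactuals at each location

**Corollary 1 (Local curves).** Assume (M1)–(M3), (2) and (3). For $t\ne0$ let
$$\Delta_t(s)=F(s,X(s)+t)-F(s,X(s)).$$

(a) In the submodel where every curve $F(s,\cdot)$ is real-analytic, the map $\Delta_t$ is identified on $D$ for every $t$.

(b) In the full model it is not identified for any $t\neq0$.

*Proof idea.* Theorem 1 supplies the Taylor coefficients of each curve at its observed exposure. A smooth curve, unlike an analytic one, can be altered away from that exposure without changing them (Appendix A.6).

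Part (a) covers polynomial, log-linear and logistic curves with location-specific coefficients, and the family need not be known.

Positivity fails completely here, because the realized exposure is determined by the site. This does not contradict Gilbert et al. (2021), whose class of confounders contains every measurable function of location, including $X$ itself. Assumptions (M1)–(M3) and (3) exclude that possibility and take the place of positivity.

### 4.4 The Gaussian boundary

**Corollary 2 (The critical gap).** Let $(X,U)$ be centred, jointly stationary and Gaussian on $\mathbb R^d$, and let $Y=\beta X+U$. Suppose that $f_X\asymp\langle\omega\rangle^{-2\nu_X-d}$ and that $\alpha=f_{UX}/f_X$ is bounded and tends to zero at infinity. Suppose also that $f_U-|\alpha|^2f_X\le C\langle\omega\rangle^{-2\nu_V-d}$ with $\nu_V>0$. If $\nu_X\le\nu_V+d/2$, equality included, then $\beta$ has a strongly consistent estimator based on (2). The estimator does not depend on the spectra.

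*Proof idea.* The part of $U$ predicted by $X$ plays the role of $A$, and the remainder goes into $F$ (Appendix A.6).

## 5 Minimax rates and confidence intervals

Now let $X=\mu+Z$ and $A=0$, with $\mu$ and $F$ fixed. The covariate is known throughout $D$, as for a remotely sensed exposure. The response is observed as in (2), with uniform sites and independent standard normal errors. Fix $\chi\in C_c^\infty(D)$ with $\int\chi=1$. The target is the average effect $\theta=\int\chi b_1$.

Fix $\chi_1\in C_c^\infty(\mathbb R^d)$ equal to one on $D$, and constants $L_k\ge k+1$. Let $\Theta$ be the set of $(f,\mu,F)$ satisfying
$$\tfrac12\le f(\omega)\langle\omega\rangle^{2\nu_X+d}\le2,\qquad\|\chi_1\mu\|_{B^{\nu_G}}\le1,\qquad\|\chi_1\partial_x^lF(\cdot,x)\|_{B^{\nu_F}}\le L_k$$
for all $k\ge1$, $0\le l\le k$ and $|x|\le k$. Let $\Theta_{\rm lin}$ be the subset on which $F(s,x)=\beta x+U(s)$. Put
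$$\rho=\min\{\nu_F+d/2-\nu_X,\ \nu_F+\nu_G-2\nu_X\},\qquad r_n=n^{-\rho/(2\rho+2\nu_X)} .$$

Choose $\chi_0\in C_c^\infty(D)$ equal to one near the support of $\chi$. With $h=2^{-j}$, we use the filtered covariate as an instrument:
$$I_j=\chi P_j^2(\chi_0X),\qquad\hat\theta_j=\frac{n^{-1}\sum_{i\le n}I_j(s_i)Y_i}{\int I_jX}.$$
Let $\hat\sigma_j^2$ be the sample variance of the terms $I_j(s_i)Y_i$.

**Theorem 2 (Minimax rate).** Let $\rho>0$. Take either $\Theta^*=\Theta$ with $\nu_F\le\nu_X$, or $\Theta^*=\Theta_{\rm lin}$ with any $\nu_F$.

(i) If $h\asymp n^{-1/(2\rho+2\nu_X)}$, then $\hat\theta_j-\theta=O_P(r_n)$ uniformly over $\Theta^*$.

(ii) There is $c>0$ such that $\sup_{\Theta^*}\mathbb P(|\tilde\theta-\theta|\ge cr_n)\ge1/3$ for every $n$ and every estimator $\tilde\theta$.

(iii) If $\sqrt n\,h^{\nu_X}\to\infty$ and $\sqrt n\,h^{\nu_X+\rho}\to0$, then
$$\frac{\sqrt n\,(\int I_jX)\,(\hat\theta_j-\theta)}{\hat\sigma_j}\Rightarrow N(0,1)$$
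uniformly over $\Theta^*$. The resulting confidence interval has length $O_P(n^{-1/2}h^{-\nu_X})$.

*Proof idea.* Gaussian integration by parts shows that the noiseless version of $\hat\theta_j$ has error $O_P(h^\rho)$. Sampling adds $n^{-1/2}h^{-\nu_X}$. For the lower bound, the coarse part of a change in slope is absorbed by the confounder, and the fine part is hidden by the nugget. See Appendix A.7.

The length in (iii) can be brought within any diverging factor of $r_n$.

## 6 Implications for practice

**Can a map of local slopes be read causally?** Under (M1)–(M3) and (3) it can, provided the slopes are computed from fine-scale detail as in (4). The effect need not be homogeneous or linear.

**Which scale should be used?** For the average effect the optimal scale is $n^{-1/(2\nu_F+\min\{d,\,2\nu_G-2\nu_X\})}$. When $\nu_G<\nu_X+d/2$, this is finer than the usual smoothing bandwidth $n^{-1/(2\nu_F+d)}$.

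**Is a covariance model needed for standard errors?** Not in the setting of Theorem 2. Slightly below the optimal scale, sampling error dominates the spatial error, and an ordinary sample variance suffices.

## 7 Discussion

Within model (1), a realization that identifies a constant slope also identifies every derivative of almost every local curve at its observed exposure. Homogeneity and additivity are therefore not what makes the earlier infill results possible.

**Limitations.** The latent field is scalar, stationary and Gaussian. Its independence of $(F,G)$ is a substantive assumption, as is the smoothness required by (3); the proof of Theorem 1(ii) shows that data cannot in general verify them. The results need refining resolution, so the fixed-lattice obstruction of Huang (2026) remains. The tuning in Theorem 1 is chosen to work for all indices at once and converges very slowly. Optimal rates for the maps $b_k$ are open, and Corollary 1 asserts identification only. Theorem 2 needs a mapped covariate and a scale chosen from the indices, and it leaves open the rate for heterogeneous effects with $\nu_F>\nu_X$.

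## References

Aït-Sahalia, Y., Kalnina, I. and Xiu, D. (2020). High-frequency factor models and regressions. *J. Econometrics* 216.

Bahouri, H., Chemin, J.-Y. and Danchin, R. (2011). *Fourier Analysis and Nonlinear Partial Differential Equations*. Springer.

Bogachev, V. I. (1998). *Gaussian Measures*. American Mathematical Society.

Bolin, D. and Wallin, J. (2026). Spatial confounding under infill asymptotics. arXiv:2403.18961.

Bony, J.-M. (1981). Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires. *Ann. Sci. École Norm. Sup.* 14.

Datta, A. and Stein, M. L. (2025). Consistent infill estimability of the regression slope between Gaussian random fields under spatial confounding. arXiv:2506.09267.

Druckenmiller, H. and Hsiang, S. (2018). Accounting for unobservable heterogeneity in cross section using spatial first differences. NBER Working Paper 25177.

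Engh, C. W. (2026). Exploiting locally exogeneous variation in spatial data: linear regression with many small units. arXiv:2611.01854.

Friz, P. and Shekhar, A. (2013). Doob–Meyer for rough paths. *Bull. Inst. Math. Acad. Sin.* 8.

Gilbert, B., Datta, A., Casey, J. A. and Ogburn, E. L. (2021). A causal inference framework for spatial confounding. arXiv:2112.14946.

Gilbert, B., Ogburn, E. L. and Datta, A. (2025). Consistency of common spatial estimators under spatial confounding. *Biometrika* 112.

Gozzi, F. and Russo, F. (2006). Weak Dirichlet processes with a stochastic control perspective. *Stochastic Process. Appl.* 116.

Guan, Y., Page, G. L., Reich, B. J., Ventrucci, M. and Yang, S. (2023). Spectral adjustment for spatial confounding. *Biometrika* 110.

Gubinelli, M. (2004). Controlling rough paths. *J. Funct. Anal.* 216.

Hairer, M. and Pillai, N. S. (2013). Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths. *Ann. Probab.* 41.

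Huang, X. (2026). The spatial confounding endgame: resolution, roughness, and the limits of effect estimation. arXiv:2611.38577.

Lê, K. (2020). A stochastic sewing lemma and applications. *Electron. J. Probab.* 25.

Mykland, P. A. and Zhang, L. (2006). ANOVA for diffusions and Itô processes. *Ann. Statist.* 34.

Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer.

Paciorek, C. J. (2010). The importance of scale for spatial-confounding bias and precision of spatial regression estimators. *Statist. Sci.* 25.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. arXiv:0805.3040.

Stein, M. L. (1999). *Interpolation of Spatial Data*. Springer.

Woodward, S. M., Tec, M. and Dominici, F. (2024). An instrumental variables framework to unite spatial confounding methods. Preprint.

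Yu, N. (2022). *Parametric Estimation in Spatial Regression Models*. PhD thesis, University of Maryland.

## Appendix A: Complete proofs

### A.1 Guide to the proofs

Lemmas A.3 and A.4 describe a nonlinear function of $Z$ at one scale. Lemma A.5 combines them into the central estimate, from which Proposition 1 and Theorem 1(i) follow. The lower bounds use only Lemmas A.2 and A.6.

*Conventions.* In the positive results we condition on $(F,G)$. By (M2) this leaves the law of $Z$ unchanged, and $A$ enters only through pathwise bounds. Constants $C$ never depend on $j$, $m$, $n$ or $Q$. Put $\tau=\nu_X+d/2$ and $h=2^{-j}$, with $j\ge1$. For a random field $W$ write
$$\|W\|_*=(\mathbb E\|W\|_2^2)^{1/2},\qquad[W]_p=\sup_s(\mathbb E|W(s)|^p)^{1/p}.$$
Convolution with an integrable kernel is bounded for $[\cdot]_p$. The filter $P_j$ is a self-adjoint contraction of $L^2$, and its kernel $p_j$ is a rescaled Schwartz function. By (M1),
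$$v_j=\operatorname{Var}P_jZ(s)\asymp h^{2\nu_X}.$$
Let $S_R$ be the low-pass filter with transfer function $\vartheta(\omega/R)$. Here $\vartheta$ is smooth, real and even, equals one on $|\omega|\le1$, and vanishes on $|\omega|\ge2$. Put $T_R=1-S_R$.

Let $\mathcal C_c^\sigma$ denote the members of $\mathcal C^\sigma$ with compact support in both arguments. For such $\Phi$, Fourier inversion and integration by parts in the second argument give
$$\Phi(s,z)=\int\Phi_t(s)e^{itz}\,dt,\qquad\|\Phi_t\|_{B^\sigma}\le C_r\langle t\rangle^{-r}\quad\text{for every }r.\tag{5}$$

### A.2 Classical results used without proof

**(C1)** *Besov spaces* (Bahouri et al., 2011, Chapter 2). We have $\|uv\|_{B^\sigma}\le C\|u\|_{B^\sigma}\|v\|_{B^\sigma}$. For $0<\delta<\min(\sigma,1)$, also $\|u(\cdot-y)-u\|_2\le C|y|^\delta\|u\|_{B^\sigma}$. For disjoint cubes $Q$ of side $\ell$ and cell means $u_Q$, Jensen's inequality gives
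$$\sum_Q\int_Q|u-u_Q|^2\le2^d\sup_{|y|\le\sqrt d\,\ell}\|u(\cdot-y)-u\|_2^2.\tag{6}$$

**(C2)** *Stationary Gaussian fields* (Stein, 1999; Bogachev, 1998). Let $V$ be centred with spectral density $g$. Then $\operatorname{Var}\int V\varphi=\int|\hat\varphi|^2g$ for integrable $\varphi$. The components of $V$ on disjoint symmetric frequency sets are independent. The component on a ball has smooth paths of polynomial growth, with Fourier support in that ball. If $g\le\langle\omega\rangle^{-2\sigma-d}$, the paths are locally Hölder of every order below $\min(\sigma,1)$. Moreover $\mathbb E\sup_KV^2\le C_{K,\sigma}$ for compact $K$.

**(C3)** *Gaussian Poincaré inequality* (Bogachev, 1998). For a centred Gaussian vector in a Hilbert space, the variance of its norm is at most the largest eigenvalue of its covariance.

**(C4)** *Cameron–Martin theorem* (Bogachev, 1998). Let $V$ have spectral density $\kappa^2\langle\omega\rangle^{-2r}$ with $r>d/2$, and let $u\in H^r(\mathbb R^d)$. The laws of $V$ and $V+u$ are equivalent, with Kullback–Leibler divergence at most $C\kappa^{-2}\|u\|_{H^r}^2$.

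**(C5)** *Gaussian integration by parts* (Nualart, 2006, Proposition 1.3.1). Let $\xi$ be standard normal in $\mathbb R^q$, and let $u:\mathbb R^q\to\mathbb R^q$ be smooth and bounded with bounded derivatives. Then
$$\mathbb E\Big\{\sum_l(\xi_lu_l-\partial_lu_l)\Big\}^2\le\mathbb E\sum_lu_l^2+\mathbb E\sum_{l,l'}(\partial_{l'}u_l)^2 .$$

### A.3 Auxiliary lemmas

**Lemma A.1 (Composition).** If $F,G\in\mathcal C^\sigma$, then $(s,z)\mapsto F(s,G(s,z))$ belongs to $\mathcal C^\sigma$, with bounds depending only on those of $F$ and $G$. The example after Definition 1 also belongs to $\mathcal C^\sigma$.

*Proof.* We first prove the classical bound, for real $u$ and an integer $r>\sigma$,
$$\|e^{iu}-1\|_{B^\sigma}\le C\Lambda,\qquad\Lambda=(1+\|u\|_{B^\sigma})^{r+1}.\tag{7}$$
Let $u_j=S_{2^j}u$ and $u_{-1}=0$. Then $e^{iu}-1=\sum_{j\ge0}w_j$ in $L^2$, where
$$w_j=i(u_j-u_{j-1})\int_0^1e^{i\{(1-t)u_{j-1}+tu_j\}}dt .$$
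Derivatives of order $l$ of $u_j-u_{j-1}$ have $L^2$ norm at most $C2^{j(l-\sigma)}\|u\|_{B^\sigma}$. Those of $u_j$ are bounded by $C2^{jl}\sup|u|$. Leibniz's rule gives $\|w_j\|_2+2^{-jr}\|\nabla^rw_j\|_2\le C\Lambda2^{-j\sigma}$. Hence $\|w_j\|_{>R}\le C\Lambda2^{-j\sigma}\min\{1,(2^j/R)^r\}$, and summing over $j$ proves (7).

By the chain rule and (C1), it now suffices to bound $\Phi(\cdot,u(\cdot))$ in $B^\sigma$, for $\Phi\in\mathcal C_c^\sigma$ and $u$ in a bounded subset of $B^\sigma$. By (5) its norm is at most $\int\|\Phi_t\|_{B^\sigma}(1+C\|e^{itu}-1\|_{B^\sigma})\,dt$, which is bounded by (7). For the example, cut off $\Phi_0$ outside the range of its arguments and expand it as a Fourier integral in the same way. ∎

**Lemma A.2 (Gaussian paths).** Let $V$ be centred, stationary and Gaussian with spectral density $g$, and let $\chi\in C_c^\infty$.

(a) For $r\ge0$, $\mathbb E\|\chi V\|_{H^r}^2\le C\int\langle\omega\rangle^{2r}g$.

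(b) If $g\le\kappa^2\langle\omega\rangle^{-2\sigma-d}$, then $\mathbb E\|\chi V\|_{B^\sigma}^2\le C\kappa^2$.

*Proof.* We have $\mathbb E|\widehat{\chi V}|^2=|\hat\chi|^2*g$. Part (a) follows from $\langle\omega\rangle\le\sqrt2\langle\omega-\xi\rangle\langle\xi\rangle$.

For (b), take $\kappa=1$ and put $a_j=2^{j\sigma}\|\chi V\|_{>2^j}$ for $j\ge0$. The same inequality gives $|\hat\chi|^2*g\le C\langle\omega\rangle^{-2\sigma-d}$, so $\mathbb Ea_j\le C$. If $\|\varphi\|_2=1$ and $\varphi$ has only frequencies above $2^j$, then
$$\operatorname{Var}\int\chi V\varphi\le C\|\chi\varphi\|^2_{H^{-\sigma-d/2}}\le C\|\varphi\|^2_{H^{-\sigma-d/2}}\le C2^{-j(2\sigma+d)} .$$
By (C3), $\operatorname{Var}a_j\le C2^{-jd}$. Thus $\mathbb E\sup_ja_j^2\le2\sup_j(\mathbb Ea_j)^2+2\sum_j\operatorname{Var}a_j\le C$. The other two terms of the norm are controlled by (C2). ∎

We now split the latent field. Put $\gamma=\frac12\min(\nu_X,1)$, fix an integer $q\ge\nu_G/\gamma$, and let $c_0=16^{-q-1}$. Write $Z=Z_j^-+Z_j^+$, where $Z_j^-$ is the component on $|\omega|\le c_02^j$. Let $\mathcal F_j=\sigma(Z_i^-:i\le j)$.

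Then $Z_j^+$ is independent of $\mathcal F_j$, $P_jZ=P_jZ_j^+$, and $[Z_j^+]_p\le C_ph^{\nu_X}$. Since $\int|\omega|^{2\gamma}f<\infty$, also $[\nabla Z_j^-]_p\le C_ph^{\gamma-1}$. For an $\mathcal F_j$-measurable $\varphi$ with fixed compact support, (C2) gives
$$\mathbb E\Big[\Big(\int Z_j^+\varphi\Big)^2\,\Big|\,\mathcal F_j\Big]\le Ch^{2\tau}\|\varphi\|_2^2.\tag{8}$$
For $W=\Phi(\cdot,Z)$ we write $\dot W=\partial_z\Phi(\cdot,Z)$. The fields $W_j^-$ and $\dot W_j^-$ are obtained by replacing $Z$ with $Z_j^-$.

**Lemma A.3 (Coarse fields stay coarse).** If $\Phi\in\mathcal C_c^\sigma$ with $\sigma\le\nu_G$, then $\|P_jW_j^-\|_*\le Ch^\sigma$.

The point is that $\sigma$ may exceed $\nu_X$.

*Proof.* Let $\Xi=e^{itZ_j^-}$ and $R\ge8c_02^j$. For a differentiable field $V$, the value $T_RV(s)$ is the integral of $V(s)-V(s-y)$ against the kernel of $S_R$. Therefore $[T_RV]_p\le CR^{-1}[\nabla V]_p$. Since $T_R=T_RT_{R/2}$ and $\nabla\Xi=it\,\Xi\nabla Z_j^-$,
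$$[T_R\Xi]_p\le C|t|R^{-1}\big[T_{R/2}(\Xi\nabla Z_j^-)\big]_p .$$
The product $(S_{R/16}\Xi)\nabla Z_j^-$ has Fourier support in $|\omega|\le R/4$, so $T_{R/2}$ annihilates it. We may thus replace $\Xi$ by $T_{R/16}\Xi$ on the right. Hölder's inequality then gives
$$[T_R\Xi]_p\le C|t|R^{-1}[\nabla Z_j^-]_{2p}[T_{R/16}\Xi]_{2p}\le C_p|t|h^\gamma[T_{R/16}\Xi]_{2p}.$$
Apply this $q$ times, starting from $R_0=2^j/8$; the choice of $c_0$ permits it. Since $|\Xi|=1$, we obtain $[T_{R_0}\Xi]_2\le C|t|^qh^{q\gamma}\le C|t|^qh^\sigma$.

Split $\Phi_t=\Phi_t^{\rm lo}+\Phi_t^{\rm hi}$ at frequency $2^{j-1}$. The product $\Phi_t^{\rm lo}S_{R_0}\Xi$ has frequencies at most $\frac34 2^j$, so $P_j$ annihilates it. Hence
$$\|P_j(\Phi_t\Xi)\|_*\le\|\Phi_t\|_2[T_{R_0}\Xi]_2+C\|\Phi_t^{\rm hi}\|_2\le C\langle t\rangle^q\|\Phi_t\|_{B^\sigma}h^\sigma .$$
Integrate over $t$, using (5). ∎

**Lemma A.4 (Linearization).** Let $\Phi\in\mathcal C_c^\sigma$ and $\delta=\frac12\min(\sigma,\nu_X,1)$.

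(a) $\|W-W_j^-\|_*\le Ch^{\nu_X}$ and $\|W-W_j^--\dot W_j^-Z_j^+\|_*\le Ch^{2\nu_X}$.

(b) $\|P_j(W-W_j^-)-\dot WP_jZ\|_*\le Ch^{\nu_X+\delta}$.

(c) For every Borel set $Q$, $\ \mathbb E\big|\int_QW\{(P_jZ)^2/v_j-1\}\big|\le Ch^\delta$.

(d) Almost surely, $\|W(\cdot-y)-W\|_2=O(|y|^\delta)$ as $y\to0$.

*Proof.* All $z$-derivatives of $\Phi$ are bounded and vanish for $s$ outside a compact set $K'$. Part (a) is therefore Taylor's formula. Next,
$$|W(s-y)-W(s)|\le\int|\Phi_t(s-y)-\Phi_t(s)|\,dt+C\mathbf 1_{K'}(s)|Z(s-y)-Z(s)|.\tag{9}$$
The first term is deterministic, with $L^2$ norm at most $C|y|^\delta$ by (5) and (C1). Hölder continuity of $Z$ now gives (d).

For (b), Taylor's formula about $Z$ gives $\|W-W_j^--\dot WZ_j^+\|_*\le Ch^{2\nu_X}$. Moreover,
$$P_j(\dot WZ_j^+)(s)-\dot W(s)P_jZ(s)=\int p_j(y)\{\dot W(s-y)-\dot W(s)\}Z_j^+(s-y)\,dy .$$
Apply (9) to $\dot W$, and use $[Z(\cdot-y)-Z]_4\le C|y|^\delta$ and $[Z_j^+]_4\le Ch^{\nu_X}$. The $\|\cdot\|_*$ norm of the last display is then at most $Ch^{\nu_X}\int|p_j(y)||y|^\delta dy\le Ch^{\nu_X+\delta}$.

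For (c), replacing $W$ by $W_j^-$ costs at most $Ch^{\nu_X}$, by (a). The field $W_j^-$ is bounded, supported in $K'$ and independent of $P_jZ$. Given $\mathcal F_j$, the remaining integral is thus centred, with variance at most $C\int\varrho_j^2$, where $\varrho_j$ is the correlation function of $P_jZ$. By Plancherel's theorem, $\int\varrho_j^2\le Cv_j^{-2}\int\psi(2^{-j}\omega)^4f^2\le Ch^d$. ∎

**Lemma A.5 (Covariation at one scale).** Let $0<\nu\le\nu_X$ and $\nu+\nu_G>2\nu_X$. Let $X=\Gamma(\cdot,Z)$ and $Y=H(\cdot,Z)$, with $\Gamma\in\mathcal C_c^{\nu_G}$ and $H\in\mathcal C_c^\nu$. Put $\rho_0=\nu+d/2-\nu_X$. For every Borel set $Q$,
$$v_j^{-1}\int_QP_jX\,P_jY=\int_Q\dot X\dot Y+N_{j,Q}+E_{j,Q},$$
where, for some $\delta>0$ depending only on the indices,
$$\mathbb E|E_{j,Q}|\le C2^{-j\delta},\qquad|\mathbb EN_{j,Q}N_{l,Q}|\le C2^{-(j+l)\rho_0}2^{-|j-l|\tau}.$$

*Proof.* Split $P_jY=P_j(Y-Y_j^-)+P_jY_j^-$.

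*The first part.* By Lemmas A.3 and A.4(b), $P_jX$ differs from $\dot XP_jZ$ by at most $C(h^{\nu_G}+h^{\nu_X+\delta})$ in $\|\cdot\|_*$. Likewise $P_j(Y-Y_j^-)$ differs from $\dot YP_jZ$ by at most $Ch^{\nu_X+\delta}$. Both approximants have norm at most $Ch^{\nu_X}$. Use the Cauchy–Schwarz inequality, and then Lemma A.4(c) with $W=\dot X\dot Y$. This gives
$$\mathbb E\Big|v_j^{-1}\int_QP_jX\,P_j(Y-Y_j^-)-\int_Q\dot X\dot Y\Big|\le C(h^{\nu_G-\nu_X}+h^\delta).$$

*The second part.* Lemma A.3 gives $\|P_jY_j^-\|_*\le Ch^\nu$. Together with Lemma A.4(a), it also gives $\|P_jX-P_j(\dot X_j^-Z_j^+)\|_*\le C(h^{\nu_G}+h^{2\nu_X})$. So, up to an error of mean modulus at most $C(h^{\nu+\nu_G-2\nu_X}+h^\nu)$, the quantity $v_j^{-1}\int_QP_jX\,P_jY_j^-$ equals
$$N_{j,Q}=v_j^{-1}\int Z_j^+\varphi_j,\qquad\varphi_j=\dot X_j^-\,P_j(\mathbf 1_QP_jY_j^-).$$
This proves the bound on $E_{j,Q}$, after decreasing $\delta$.

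*The covariances.* The field $\varphi_j$ is $\mathcal F_j$-measurable and compactly supported, with $\|\varphi_j\|_*\le Ch^\nu$. Hence $\mathbb E[N_{l,Q}\mid\mathcal F_l]=0$, and (8) gives $\mathbb EN_{l,Q}^2\le C2^{-2l\rho_0}$.

For $l\ge j$, the difference $Z_j^+-Z_l^+$ is $\mathcal F_l$-measurable. In $\mathbb EN_{j,Q}N_{l,Q}$ we may therefore replace $N_{j,Q}$ by $v_j^{-1}\int Z_l^+\varphi_j$. By (8) at level $l$, this variable has root mean square at most
$$C2^{2j\nu_X-l\tau-j\nu}=C2^{-j\rho_0}2^{-(l-j)\tau}.$$
The Cauchy–Schwarz inequality finishes the proof. ∎

For the lower bounds, let $X$ and $V$ be independent centred stationary Gaussian fields with spectral densities
$$f_0=\langle\omega\rangle^{-2\nu_X-d},\qquad g=\kappa^2\langle\omega\rangle^{-2\nu_F-d}.\tag{10}$$
Write $X=X^{\le R}+X^{>R}$ for the split at frequency $R\in[1,\infty]$.

**Lemma A.6 (A confounded alternative).** Suppose $t^2f_0\le g$ on $|\omega|\le R$, and put $U=V-tX^{\le R}$. Then $X=\mu+Z$ for jointly stationary Gaussian fields with $Z$ independent of $(\mu,U)$, and
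$$f_0/2\le f_Z\le f_0,\qquad f_U\le2g,\qquad f_\mu\le(t^2f_0^2/g)\,\mathbf 1_{|\omega|\le R}.$$

*Proof.* We have $f_U=g+t^2f_0\mathbf 1_{|\omega|\le R}$. The cross-spectrum of $X$ and $U$ is $k=-tf_0\mathbf 1_{|\omega|\le R}$. Let $\mu$ be $U$ filtered by $k/f_U$. Then $Z=X-\mu$ is uncorrelated with $U$, and hence independent of $(\mu,U)$. Finally $f_\mu=k^2/f_U$ and $f_Z=f_0-f_\mu=f_0g/f_U$. ∎

### A.4 Proof of Proposition 1

*Idea.* Lemma A.5 controls the numerator and the denominator of each slope. Averaging over scales removes the terms $N_{j,Q}$.

*Step 1 (localization).* Put $\nu=\min(\nu_F,\nu_X)$. By (3) and $\nu_G>\nu_X$, we have $\nu+\nu_G>2\nu_X$ and $\rho_0\ge0$. Fix $L\in\mathbb N$ and $\lambda\in C_c^\infty(\mathbb R)$ equal to one near $[-L,L]$. Define
$$\Gamma(s,z)=\chi_0(s)\lambda(z)G(s,z),\qquad H(s,z)=\chi(s)\lambda(z)F(s,G(s,z)).$$
By Lemma A.1 these satisfy the hypotheses of Lemma A.5.

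On the event $\Omega_L=\{\sup_D|Z|\le L\}$ we have $\Gamma(\cdot,Z)=\chi_0X$ and $H(\cdot,Z)=\chi(Y-A)$. On $K$ their $z$-derivatives are $a=\partial_zG(\cdot,Z)$ and $a\chi b_1$, and $|a|$ is bounded above and away from zero. The events $\Omega_L$ increase to an event of probability one, so it suffices to prove the claim on each of them.

*Step 2 (almost sure bounds).* Apply Lemma A.5 to $(\Gamma,H)$, which defines $N_{j,Q}$ and $E_{j,Q}$. Apply it also to $(\Gamma,\Gamma)$ with $\nu=\nu_X$. In that case $\rho_0=d/2$, so the two error terms have a sum $E'_{j,Q}$ with $\mathbb E|E'_{j,Q}|\le C2^{-j\delta}$.

Let $\bar N_Q$ be the average of $N_{j,Q}$ over $J<j\le2J$. The covariance bound gives $\mathbb EN_{j,Q}^2\le C$ and $\mathbb E\bar N_Q^2\le C/J$. Consider the inequalities
$$|E_{j,Q}|+|E'_{j,Q}|\le2^{-J\delta/2},\qquad|N_{j,Q}|\le J,\qquad|\bar N_Q|\le J^{-1/4},$$
for all $m^d$ cubes and all $J<j\le2J$. By Markov's inequality, the probability that one of them fails is at most $Cm^dJ^{-1/2}$. Since $J=2^m$, this is summable in $m$. Almost surely, then, they all hold for large $m$.

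*Step 3 (perturbed inputs).* Let $x,y$ be as in the proposition, and put $w_Q=\int_Qa^2\ge cm^{-d}$. Replacing $(\chi_0X,\chi Y)$ by $(x,y)$ changes each normalized integral by at most $C2^{4J\nu_X}e^{-J^2}$. Thus, on $\Omega_L$ and uniformly in $j,Q,x,y$,
$$v_j^{-1}\int_Q(P_jx)^2=w_Q+O(2^{-J\delta/2}),\tag{11}$$
$$v_j^{-1}\int_QP_jx\,P_j(y-\chi A)=\int_Qa^2\chi b_1+N_{j,Q}+O(2^{-J\delta/2}).$$
Divide, and average over $j$. On $Q$ we obtain
$$\mathcal D_m(x,y-\chi A)=\frac{\int_Qa^2\chi b_1}{\int_Qa^2}+O\big(m^dJ^{-1/4}+m^{2d}J2^{-J\delta/2}\big).$$
The ratio is the best piecewise constant approximation of $\chi b_1$ in $L^2(K,a^2ds)$, whose norm is equivalent to that of $L^2(K)$. Since $\partial_xF\in\mathcal C^\nu$, Lemmas A.1 and A.4(d) apply to $\chi b_1$ on $\Omega_L$. With (6) they bound the approximation error by $Cm^{-\delta}$, after decreasing $\delta$ if necessary.

*Step 4 (the term $A$).* The map $\mathcal D_m$ is linear in its second argument. By the Cauchy–Schwarz inequality and (11),
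$$\sum_Q|Q|\Big(\frac{\int_QP_jx\,P_j(\chi A)}{\int_Q(P_jx)^2}\Big)^2\le Cv_j^{-1}\|P_j(\chi A)\|_2^2\le C2^{2j\nu_X}\|\chi A\|_{>2^j}^2 .$$
Taking square roots and averaging over $j$ bounds $\|\mathcal D_m(x,\chi A)\|_2$ as required. ∎

### A.5 Proof of Theorem 1

*Idea.* Histograms recover $X$ and $Y$ faster than $1/\log n$ under every law in the model. Proposition 1 converts one such universal rate into another, so it can be iterated.

*Step 1 (reconstruction).* Condition on the fields. The function $u=\chi Y$ is bounded. By Lemma A.4(d), (M3) and (C1), it satisfies $\|u(\cdot-y)-u\|_2=O(|y|^\delta)$ for some $\delta>0$.

Let $n'$ be the largest power of two not exceeding $n$, and take a grid of side $\ell=n'^{-1/(2d)}$. On each cell let $\hat y_n$ be the mean of $\chi(s_i)Y_i$ over the sites $i\le n'$ in that cell, or zero if there are none.

For large $n$, every cell $Q$ that meets the support of $\chi$ lies in $D$. Given its count $n_Q\ge1$, the cell mean has variance at most $C/n_Q$. Its expectation $\tilde u_Q$ satisfies $|Q|(\tilde u_Q-u_Q)^2\le C\int_Q(u-u_Q)^2$, by the bounds on the design density. An empty cell has bounded error, and $\mathbb E(1+n_Q)^{-1}\le C/(n'\ell^d)$. With (6),
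$$\mathbb E\|\hat y_n-\chi Y\|_2^2\le C(\ell^{2\delta}+n'^{-1/2}).$$
After multiplication by $(\log n')^2$, this is summable over powers of two. So the error is $o(1/\log n)$ almost surely. Construct $\hat x_n$ for $\chi_0X$ in the same way.

*Step 2 (the estimators).* Put $\eta_{n,0}=1/\log n$ and $\hat b_{n,0}=\hat y_n$. For $k\ge1$, let $m_{n,k}$ be the largest $m\ge2$ with $\exp(-4^m)\ge\eta_{n,k-1}$, or $2$ if there is none. Define
$$\hat b_{n,k}=\mathcal D_{m_{n,k}}(\hat x_n,\hat b_{n,k-1}),\qquad\eta_{n,k}=1/\log m_{n,k}.$$
For each $k$ we have $m_{n,k}\to\infty$, and $\eta_{n,k}\ge\eta_{n,k-1}$ for large $n$. No unknown quantity enters these definitions.

*Step 3 (part (i)).* Step 1 and Proposition 1 give $\hat b_{n,1}\to\chi b_1$ almost surely. So $\chi_0X$ and $\chi b_1$ are identified.

The pair $(X,b_k)$ satisfies (1) with $\partial_x^kF\in\mathcal C^{\nu_F}$ in place of $F$ and with $A=0$. By Proposition 1, $\chi b_{k+1}=\lim_m\mathcal D_m(\chi_0X,\chi b_k)$ almost surely. By induction, every $\chi b_k$ is identified.

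If $A$ is locally in $B^\sigma$ with $\sigma>\nu_X$, the error of $\hat b_{n,1}$ is $O(m_{n,1}^{-\delta})=o(\eta_{n,1})$. Suppose the error of $\hat b_{n,k}$ is $o(\eta_{n,k})$. Then $(\hat x_n,\hat b_{n,k})$ eventually meets the tolerance of Proposition 1 for the pair $(X,b_k)$ at $m=m_{n,k+1}$. The next error is therefore $O(m_{n,k+1}^{-\delta})=o(\eta_{n,k+1})$.

Finally, cover $M$ by finitely many sets on each of which some admissible $\chi$ equals one, and patch the estimators together. A countable cover gives identification on $D$.

*Step 4 (part (ii), $\nu_X>\nu_F+d/2$).* Take $X$ and $V$ from (10) with $\kappa=1$. Put $Z=X$, $\mu=0$ and $U=V$. By Lemma A.2(b) this lies in the model for every $\beta$. By Lemma A.2(a), $\chi_1X\in H^{\nu_F+d/2}$ almost surely, where $\chi_1\in C_c^\infty$ equals one on $D$.

Apply (C4) given $X$. The laws of $(X,Y)$ on $D$ are then equivalent for all values of $\beta$. An estimator has the same limit in probability under equivalent laws, so none is consistent.

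*Step 5 (part (ii), $2\nu_X\ge\nu_F+\nu_G$).* Now $\nu_F<\nu_X$, so Lemma A.6 applies with $\kappa=t=1$ and $R=\infty$. It gives
$$f_\mu\le\langle\omega\rangle^{-2(2\nu_X-\nu_F)-d}\le\langle\omega\rangle^{-2\nu_G-d}.$$
By Lemma A.2(b), the equations $X=\mu+Z$ and $Y=X+U$ define a law in the model with $\beta=1$. But $Y=V$, so $(X,Y)$ has exactly the law of the unconfounded model with $\beta=0$. ∎

### A.6 Proof of Corollaries 1 and 2

*Step 1 (Corollary 1(a)).* The numbers $b_k(s)/k!$ are the Taylor coefficients of $t\mapsto\Delta_t(s)$, and they determine this function. It remains to check that continuation to a given $t$ is measurable.

For $l\ge1$, consider the holomorphic functions on the complex $1/l$-neighbourhood of the segment from $0$ to $t$ that vanish at $0$ and are bounded by $l$. By Montel's theorem they form a compact set. The coefficient map is continuous and injective on this set, so the value at $t$ is a continuous function of the coefficients on its compact image. These functions agree as $l$ increases, and they define a Borel map on the union of the images. Apply this map to $(b_k(s)/k!)_k$.

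*Step 2 (Corollary 1(b)).* Take $X=Z$, $A=0$ and no errors. Compare $F=0$ with $F(s,x)=\varphi(x)$, where $\varphi$ is smooth, zero on $[-|t|/2,|t|/2]$ and positive elsewhere. The event $\{\sup_D|Z|<|t|/2\}$ has positive probability, because the support of a centred Gaussian measure contains zero. On this event the two models generate the same data. Their values of $\Delta_t$ are $0$ and $\varphi(Z+t)>0$ throughout $D$.

*Step 3 (Corollary 2).* Write $U=A+V$, where $A$ is $X$ filtered by $\alpha$ and $V$ is independent of $X$. Take $Z=X$, $G(s,z)=z$ and $F(s,x)=\beta x+V(s)$. By Lemma A.2(b), (M2) holds with $\nu_F=\nu_V$ and any $\nu_G$. So (3) holds for large $\nu_G$.

To check (M3), split $A$ at a frequency $R_0$. The low part is smooth. By Lemma A.2(b) for the high part,
$$\mathbb E\limsup_{R\to\infty}R^{\nu_X}\|\chi A\|_{>R}\le C\sup_{|\omega|>R_0}|\alpha(\omega)|.$$
The right side tends to zero as $R_0\to\infty$. A countable family of cutoffs suffices by (C1), so (M3) holds. Since $b_1\equiv\beta$, the average of $\hat b_{n,1}$ over a closed cube in $D$ converges to $\beta$ almost surely. ∎

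### A.7 Proof of Theorem 2

*Idea.* We compare the estimator with its noiseless version, and that version with $\theta$. All stochastic orders below are uniform over $\Theta^*$. By (C2), $\mathbb P(\Omega_L)\to1$ uniformly. Hence $\sup_D|X|$, $\sup_D|Y|$ and $\theta$ are $O_P(1)$.

*Step 1 (integration by parts).* Let $W=H(\cdot,Z)$ with $H\in\mathcal C_c^\nu$ and $\nu\le\nu_X$, and put $\zeta=P_j^2Z$. We claim that
$$\mathbb E\Big(\int\zeta W-v_j\int\dot W\Big)^2\le Ch^{2\tau+2\nu}.\tag{12}$$
Let $(\xi_l)$ be an orthonormal basis of the Gaussian space spanned by $Z_j^+$. Write $Z_j^+(s)=\sum_l\phi_l(s)\xi_l$ and $\zeta(s)=\sum_lz_l(s)\xi_l$. Then $\sum_l\phi_lz_l=v_j$ and $\sum_l\phi_l^2\le Ch^{2\nu_X}$. For compactly supported $\varphi\in L^2$, (C2) gives
$$\sum_l\Big(\int\varphi z_l\Big)^2\le Ch^{2\tau}\|P_j\varphi\|_2^2 .$$
Put $u_l=\int Wz_l$, so that $\partial_{l'}u_l=\int\dot W\phi_{l'}z_l$. Then
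$$\sum_lu_l^2\le Ch^{2\tau}\|P_jW\|_2^2,\qquad\sum_{l,l'}(\partial_{l'}u_l)^2\le Ch^{2\tau}\sum_{l'}\|\dot W\phi_{l'}\|_2^2\le Ch^{2\tau+2\nu_X}.$$
Lemmas A.3 and A.4(a) give $\|P_jW\|_*\le Ch^\nu$.

Apply (C5) to finitely many of the $\xi_l$, conditionally on the others and on $\mathcal F_j$, and let their number grow. By dominated convergence, $\sum_l\xi_lu_l\to\int\zeta W$ and $\sum_l\partial_lu_l\to v_j\int\dot W$ in mean square. This proves (12).

*Step 2 (the noiseless estimator).* We have
$$P_j^2(\chi_0X)=\zeta+P_j^2(\chi_0\mu)-P_j^2\{(1-\chi_0)Z\}.\tag{13}$$
On the support of $\chi$, the last term has root mean square $O(h^r)$ for every $r$, because the kernel is a rescaled Schwartz function.

Suppose $\nu_F\le\nu_X$, and localize $\chi Y$ as in Step 1 of Appendix A.4. The middle term of (13) contributes $\int P_j(\chi_0\mu)P_j(\chi Y)=O_P(h^{\nu_G+\nu_F})$ to $\int I_jY$. With (12),
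$$\int I_jY=v_j\{\theta+O_P(h^\rho)\}.$$
The same computation with $F(s,x)=x$ and $\nu=\nu_X$ is valid on both classes. It gives
$$\int I_jX=v_j\{1+O_P(h^{\rho'})\},\qquad\rho'=\min(d/2,\nu_G-\nu_X)>0.$$
When $\nu_F\le\nu_X$ we have $\rho'\ge\rho$, and therefore
$$\int I_j(Y-\theta X)=O_P(v_jh^\rho).\tag{14}$$
On $\Theta_{\rm lin}$ the left side of (14) is $\int I_jU$, with $U$ fixed. By (13) and (C2) it is $O_P(h^{\tau+\nu_F}+h^{\nu_G+\nu_F})$. So (14) holds on that class for every $\nu_F$.

*Step 3 (part (i)).* Given $Z$, the terms $I_j(s_i)Y_i$ are independent and identically distributed, with mean $\int I_jY$. Their variance $\sigma_j^2$ lies between $\|I_j\|_2^2$ and $(1+\sup_DY^2)\|I_j\|_2^2$.

The variance computation in Lemma A.4(c), with $\psi^2$ in place of $\psi$, shows that $\|\chi\zeta\|_2^2/\operatorname{Var}\zeta(s)\to\int\chi^2$ in probability. By (13) and $\nu_G>\nu_X$, both $\|I_j\|_2$ and $\sigma_j$ are thus of exact order $h^{\nu_X}$ in probability. With Step 2,
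$$\hat\theta_j-\theta=O_P(h^\rho+n^{-1/2}h^{-\nu_X}),$$
which proves (i).

*Step 4 (part (iii)).* We have $\sup|I_j|\le C\sup_D|X|=O_P(1)$. Consequently
$$\frac{\mathbb E[\{I_j(s_1)Y_1\}^4\mid Z]}{n\sigma_j^4}=O_P\Big(\frac1{nh^{2\nu_X}}\Big)=o_P(1).$$
Given $Z$, Lyapunov's theorem yields asymptotic normality of the standardized sample mean, and Chebyshev's inequality yields $\hat\sigma_j/\sigma_j\to1$. By (14), the remaining term in the studentized statistic is $O_P(\sqrt n\,h^{\nu_X+\rho})=o_P(1)$. These statements hold along every sequence in $\Theta^*$, which gives uniformity.

*Step 5 (part (ii): hiding the fine scales).* Take $X$ and $V$ from (10). Put $R=n^{1/(2\rho+2\nu_X)}$ and $t=c\langle R\rangle^{-\rho}$, with $0<c\le\kappa\le1$.

Let $\mathbb P_0$ be the law of the data when $Y=V$. It is a mixture of laws with $\beta=0$, $\mu=0$ and $U=V$. Let $\mathbb P'$ be the law of the data when $Y=V+tX^{>R}$. Conditioning on $X$, $V$ and the sites bounds their divergence by
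$$\tfrac12nt^2\operatorname{Var}X^{>R}(s)\le Cnt^2R^{-2\nu_X}\le Cc^2 .$$

*Step 6 (part (ii): hiding the coarse scales).* We construct a mixture $\mathbb P_1$ of laws with $\beta=t$ that is close to $\mathbb P'$.

If $\rho=\nu_F+\nu_G-2\nu_X$, then $t^2f_0/g\le c^2/\kappa^2\le1$ on $|\omega|\le R$, because $\nu_F-\nu_X\le\rho$. Lemma A.6 gives $X=\mu+Z$ with $f_\mu\le(c/\kappa)^2\langle\omega\rangle^{-2\nu_G-d}$. Since $tX+U=V+tX^{>R}$, we may take $\mathbb P_1=\mathbb P'$.

If $\rho=\nu_F+d/2-\nu_X$, take $\mu=0$, $U=V$ and $Y=tX+V$. Apply (C4) given $X$, and then Lemma A.2(a). The divergence between $\mathbb P_1$ and $\mathbb P'$ is at most
$$C\kappa^{-2}t^2\,\mathbb E\|\chi_1X^{\le R}\|^2_{H^{\nu_F+d/2}}\le C\kappa^{-2}t^2R^{2\rho}\le Cc^2/\kappa^2 .$$

In both cases, Pinsker's inequality bounds the total variation distance between $\mathbb P_0$ and $\mathbb P_1$ by $Cc/\kappa$.

*Step 7 (part (ii): conclusion).* Choose $\kappa$ small, and then $c/\kappa$ small. By Lemma A.2(b), each mixing law then gives $\Theta_{\rm lin}$ probability at least $0.9$, and the total variation distance is at most $0.1$. For every estimator,
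$$\mathbb P_0(|\tilde\theta|\ge t/2)+\mathbb P_1(|\tilde\theta-t|\ge t/2)\ge0.9 .$$
The left side is at most $0.2+2\sup_{\Theta_{\rm lin}}\mathbb P(|\tilde\theta-\theta|\ge t/2)$. The supremum is therefore at least $0.35$. Since $t\asymp r_n$ and $\Theta_{\rm lin}\subseteq\Theta^*$, part (ii) follows. ∎
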